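\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RGc}{\mathbf{R}\Gamma_{\mathrm{c}}}
\newcommand{\Gc}{\Gamma_{\mathrm{c}}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
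\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the almost equivalence between\\
the Tamarkin category and Novikov sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki proved that the equivariant Tamarkin category of a manifold is almost
equivalent to the category of sheaves of derived complete modules over the Novikov
ring. We give a short proof, valid for every subgroup of $\bR$, by computing the
stalks of the counit of a tensor--Hom adjunction.
\end{abstract}

\section{Introduction}

\subsection{Main result}
Symplectic energy is recorded in two different ways.
\begin{enumerate}
\item In microlocal sheaf theory, following Tamarkin~\cite{Tam}, it is a position on
an auxiliary line $\bR_t$.
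\item In Floer theory, it is an exponent in the Novikov ring $\Lambda_0$.
\end{enumerate}
Kuwagaki~\cite{Kuw} showed that these are interchangeable once the sheaves are made
equivariant under translations of the line. This paper gives a short and
self-contained proof of his theorem.

Fix a field $\bK$ and a manifold $X$, and write $\bR_d$ for the group $\bR$ with the
discrete topology. The equivariant Tamarkin category
$\Sh^{\bR_d}_{>0}(X\times\bR_t,\bK)$ is the derived category of $\bR_d$-equivariant
sheaves on $X\times\bR_t$, modulo the objects whose microsupport is non-positive in
the $t$-direction. Write $\Sh(X,\Lambda_0)$ for the derived category of sheaves of
$\Lambda_0$-modules on $X$.

\begin{theorem}\label{thm:intro}
The Morita functor
\begin{equation}
\frakA\colon \Sh^{\bR_d}_{>0}(X\times\bR_t,\bK)\longrightarrow \Sh(X,\Lambda_0)
\end{equation}
is fully faithful, and in particular an almost embedding. An object of
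$\Sh(X,\Lambda_0)$ is almost isomorphic to an object in the image if and only if it
takes values in derived complete modules.
\end{theorem}

The word ``almost'' means that modules killed by the maximal ideal of $\Lambda_0$ are
ignored~\cite{GR}.

Kuwagaki also states the theorem for an arbitrary subgroup $\bG\subset\bR$, with
$\Lambda_0$ replaced by a completed quiver algebra $L_0^\bG$. The same proof gives this
version (Theorem~\ref{thm:main}). Modules over $L_0^\bG$ are regarded as
$\bR/\bG$-graded in \cite[\S4.3]{Kuw}, and we spell that condition out. It is empty for
$\bG=\bR$ and is not needed for the embedding. For $\bG\neq\bR$ the description of the
image would be false without it (Example~\ref{ex:grading}).

\begin{remark}
The contribution of this paper is the proof. The statement and several ingredients come
from earlier work.
\begin{enumerate}
\item The equivariant category and its $\Lambda_0$-action were introduced in
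\cite{KuwWKB}. The functor $\frakA$ and its left adjoint $\frakB$ are those of
\cite{Kuw}. Vaintrob~\cite{Vai} independently sketched a related equivalence.
\item The closest later work is by Kuwagaki and Zhang~\cite{KZ}. For a point and
$\bG=\bR$, they obtain an actual equivalence with complete almost modules, together
with monoidal and higher-dimensional refinements that we do not treat. For the
non-equivariant category, see also \cite{KSZ,Efi,Sch}. A sheaf on $\bR$ whose stalks
are fractional ideals, like the one in \eqref{eq:P}, appears in
\cite[Example~2.1]{Sch}.
\item Lemma~\ref{lem:counit} shows that $\frakB\frakA$ has the stalks of Tamarkin's
projector \cite{Tam,GS}. Proposition~\ref{prop:kernel} is a form of the microlocal
cut-off lemma \cite[\S5.2]{KS}, and our proof of it uses the lens-shaped test sets of
Guillermou and Viterbo~\cite[\S3]{GV}. Step~1 of the main proof is the standard
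argument for idempotent adjunctions.
\end{enumerate}
\end{remark}

\subsection{Why is the proof simpler?}
The proof in \cite{Kuw} computes the endomorphisms of the convolution unit, compares
maps from the unit to direct sums with completed direct sums, and applies a generation
argument. The manifold $X$ is added afterwards through the Lurie tensor product. The
proof in \cite{KZ} uses the cut-off lemma to pass to sheaves for a non-Hausdorff
topology on $\bR$. It identifies these with graded almost modules, completes, and takes
homotopy fixed points under $\bR_d$.

We need none of these steps. The counit $\varepsilon_F\colon\frakB\frakA F\to F$
satisfies
\begin{equation}\label{eq:key}
\Cone(\varepsilon_F)_{(x,t)}\cong \RGc\bigl(\{x\}\times(-\infty,t),F\bigr)[1].
\end{equation}
This is read off from sections of a flabby sheaf, with $X$ and $\bG$ present from the
start. A half-open interval has no compactly supported cohomology, so \eqref{eq:key}
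vanishes on the image of $\frakB$. The triangle identities then show that $\frakA$ is
fully faithful modulo its kernel. One use of the non-characteristic deformation lemma,
which is the only microlocal result we quote, identifies the kernel. Almost modules
enter only in the last step, where we describe the image.

\subsection*{Notation}
Derived categories are unbounded, and derived functors are marked by $\mathbf R$ or
$\mathbf L$. We argue with triangulated categories. The results hold equally for their
dg or $\infty$-categorical enhancements, because full faithfulness and essential images
of exact functors are detected on homotopy categories. We fix a subgroup
$\bG\subset\bR$. A reader who wants only Theorem~\ref{thm:intro} may take $\bG=\bR$,
$L=\Lambda_0$ and $e_c=1$ throughout.

\section{Novikov rings}
This section introduces the rings and the flat modules that we use.

Let $\Lambda$ be the field of formal sums $\sum_{c\in\bR}a_cT^c$, with $a_c\in\bK$,
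that have only finitely many nonzero terms below any given exponent. The Novikov ring
$\Lambda_0$ consists of the sums with exponents $\geq0$, and its maximal ideal $\frakm$
of those with exponents $>0$. We put $T=T^1$.

\begin{definition}
Let $L=L_0^\bG$ be the space of families
$\ell=(\ell_{[c]})\in\prod_{[c]\in\bR/\bG}\Lambda_0$. It acts faithfully on $\Lambda$ by
\begin{equation}
\ell\Bigl(\sum_c a_cT^c\Bigr)=\sum_c a_c\,\ell_{[c]}\,T^c,
\end{equation}
and we multiply in $L$ by composing these operators.
\end{definition}

Writing out the composition gives the product formula of \cite[\S2.2]{Kuw}. The action
of $L$ commutes with multiplication by $T^g$ for $g\in\bG$. The constant families form
a subring $\Lambda_0\subset L$. Let $e_c\in L$ be the idempotent with entry $1$ at
$[c]$ and $0$ elsewhere. Then $T^ae_c=e_{c+a}T^a$ for $a\geq0$.

\begin{lemma}\label{lem:flat}
The map $\ell\mapsto\ell(T^c)$ is an isomorphism of left $L$-modules
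$Le_c\to T^c\Lambda_0$. For $a\geq0$, it turns the inclusion
$T^{c+a}\Lambda_0\subset T^c\Lambda_0$ into right multiplication by $T^a$. The left
$L$-modules $\Lambda$ and $T^t\frakm$ are flat.
\end{lemma}

\begin{proof}
The module $Le_c$ consists of the families concentrated at $[c]$, and
$\ell(T^c)=\ell_{[c]}T^c$. The second claim is the identity
$\ell(T^{c+a})=(\ell T^a)(T^c)$. Finally, $\Lambda=\bigcup_cT^c\Lambda_0$ and
$T^t\frakm=\bigcup_{c>t}T^c\Lambda_0$ are directed unions of projective modules.
\end{proof}

We write $\Sh(X,L)$ for the derived category of sheaves of right $L$-modules on $X$.
For $c\in\bR$, the shift $T_cM$ is the object $M$ with $\ell$ acting as
$T^{-c}\ell T^c\in L$. It depends only on $[c]$.

\section{Derived complete modules}
Here we state the two conditions that describe the image of $\frakA$.

\begin{definition}
Let $M\in\Sh(X,L)$.
\begin{enumerate}
\item $M$ is \emph{derived complete} if, for every open $U\subset X$, the tower
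$\cdots\xrightarrow{T}\RG(U,M)\xrightarrow{T}\RG(U,M)$ has homotopy limit zero.
\item $M$ is \emph{graded} if
$H^i(U,M)\to\prod_{[c]\in\bR/\bG}H^i(U,M)e_c$ is bijective for all $U$ and $i$.
\end{enumerate}
\end{definition}

Condition (1) says that each $\RG(U,M)$ is a derived $T$-complete $\Lambda_0$-module.
Condition (2) is the usual way of viewing quiver representations as modules over a
unital algebra; compare \cite[\S2.1]{KPS}. Both conditions are preserved by taking
cones. If $M$ is derived complete, the Milnor exact sequence gives
\begin{equation}\label{eq:milnor}
\varprojlim\bigl(\cdots\xrightarrow{T}H^i(U,M)\xrightarrow{T}H^i(U,M)\bigr)=0 .
\end{equation}

\section{Almost modules}
We need only the basic vocabulary of almost mathematics.

\begin{definition}
An object $C\in\Sh(X,L)$ is \emph{almost zero} if every $T^a$ with $a>0$ kills its
cohomology sheaves; equivalently, $C\otimes_{\Lambda_0}\frakm=0$. A morphism is an
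\emph{almost isomorphism} if its cone is almost zero. Two objects are \emph{almost
isomorphic} if they are joined by a chain of almost isomorphisms.
\end{definition}

\begin{lemma}\label{lem:almost}
If $C$ is almost zero and $a>0$, then the morphism $T^a\colon T_{-a}C\to C$ is zero in
$\Sh(X,L)$. In particular, $C$ is derived complete.
\end{lemma}

\begin{proof}
The two-sided ideal $LT^a=T^aL$ is free of rank one as a left module, and
$C\otimes_LLT^a=T_{-a}C$. So the morphism factors through
$C\otimes_L\bigcup_{b>0}LT^b$. This is a filtered colimit along maps that vanish on
cohomology sheaves, so it is zero.
\end{proof}

It follows that $\RHom(\bigoplus_{[c]}T_cC,N)$ is almost zero for every $N$. Hence an
almost isomorphism in our sense is also one in the sense of \cite[\S4.2]{Kuw}, where
Yoneda modules are used.

\section{Equivariant sheaves and the Novikov ring}
In this section we prove the theorem, for all $X$ and $\bG$ at once.

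\subsection{Basics}
Put $Y=X\times\bR_t$, with projections $p\colon Y\to X$ and $q\colon Y\to\bR_t$. Let
$\Sh^\bG(Y)$ be the derived category of the abelian category of $\bK$-sheaves on $Y$
that are equivariant under translation by the discrete group $\bG$. Forgetting the
equivariance has an exact left adjoint $\Ind E=\bigoplus_{g\in\bG}T_gE$, where $T_g$
denotes translation by $g$. Thus injective equivariant sheaves are injective as
sheaves, and for locally closed $Z\subset Y$ we have
\begin{equation}\label{eq:ind}
\RHom^\bG(\Ind\bK_Z,F)=\RG_Z(Y,F).
\end{equation}

Let $\tau$ be the cotangent coordinate dual to $t$. By the definition of the
microsupport, $\MS(F)\subset\{\tau\leq0\}$ means that
\begin{equation}\label{eq:ss}
(\RG_{\{\phi\geq0\}}F)_z=0\quad\text{whenever $\phi$ is $C^1$ near $z$, }
\phi(z)=0\text{ and }\partial_t\phi(z)>0 .
\end{equation}
The Verdier quotient of $\Sh^\bG(Y)$ by these objects is denoted by $\mu^\bG(T^*X)$.
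For $\bG=\bR$, it is the category in Theorem~\ref{thm:intro}.

We use the following textbook facts.
\begin{itemize}
\item A complex in a Grothendieck category is quasi-isomorphic to a K-injective complex
with injective terms \cite[Tag 079P]{Stacks}.
\item Injective sheaves on $Y$ are c-soft. A c-soft sheaf is $\Gc$-acyclic, its
restrictions to locally closed subsets are c-soft, and its compactly supported sections
over a closed subset extend to compactly supported global sections
\cite[\S2.5]{KS}.
\item On an interval, $H^*_{\mathrm c}$ commutes with direct sums and $\Gc$ has finite
cohomological dimension \cite[\S2.5, \S3.2]{KS}. Hence any complex of $\Gc$-acyclic
sheaves, bounded or not, computes $\RGc$ \cite[Tag 07K7]{Stacks}.
\end{itemize}
We also use the non-characteristic deformation lemma.

\begin{lemma}[{\cite[Proposition~2.7.2]{KS}; unbounded case
\cite[Theorem~2.3]{RS}}]\label{lem:deform}
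Let $F$ be a complex of sheaves on a Hausdorff space $Y$, and let $(W_s)_{s\in\bR}$ be
open subsets such that:
\begin{enumerate}
\item[(a)] $W_s=\bigcup_{r<s}W_r$ for all $s$;
\item[(b)] $\overline{W_s\setminus W_r}\cap\supp F$ is compact for $r\leq s$;
\item[(c)] $(\RG_{Y\setminus W_s}F)_z=0$ for $r\leq s$ and
$z\in Z_r:=\bigcap_{r'>r}\overline{W_{r'}\setminus W_r}$.
\end{enumerate}
Then $\RG(\bigcup_sW_s,F)\to\RG(W_r,F)$ is an isomorphism for every $r$.
\end{lemma}

\subsection{Morita functor}
The pairs $(t,\lambda)$ with $\lambda\in T^t\frakm$ form an open subset of
$\bR_t\times\Lambda$, where $\Lambda$ is discrete. They therefore define a subsheaf of
the constant sheaf $\Lambda$ on $\bR_t$. Let $P$ be the quotient, so that
\begin{equation}\label{eq:P}
P_t=\Lambda/T^t\frakm .
\end{equation}
Letting $g\in\bG$ act by translation on $\bR_t$ and by $T^g$ on $\Lambda$ makes $P$ an
equivariant sheaf of left $L$-modules. The monomials $T^c$ with $c\leq t$ form a basis
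of $P_t$. Hence
\begin{equation}\label{eq:Psum}
P=\bigoplus_{c\in\bR}\bK_{[c,\infty)}=\bigoplus_{[c]\in\bR/\bG}e_cP,
\qquad e_cP=\Ind\bK_{[c,\infty)} .
\end{equation}
This is the object $\bigoplus_{[c]}T_c1_\mu$ of \cite{Kuw}. For an open set
$U\subset X$, put $P_U=\bK_U\boxtimes P$.

On the abelian categories we have a tensor--Hom adjunction $B\dashv A$, given by
\begin{equation}
B(M)=p^{-1}M\otimes_Lq^{-1}P,\qquad A(F)(U)=\Hom^\bG(P_U,F).
\end{equation}
Deriving $B$ with K-flat resolutions and $A$ with K-injective ones gives an adjunction
\begin{equation}
\frakB\colon\Sh(X,L)\rightleftarrows\Sh^\bG(Y)\colon\frakA
\end{equation}
with unit $\eta$ and counit $\varepsilon$. The object $\frakB$ assigns to the free
module $L_U$ is $P_U$. So \eqref{eq:ind} and \eqref{eq:Psum} give
\begin{equation}\label{eq:sections}
\RG(U,\frakA F)=\RHom^\bG(P_U,F)=\prod_{[c]\in\bR/\bG}\RG_{U\times[c,\infty)}(Y,F).
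\end{equation}
Multiplication by $T^c$ identifies $P$ with its translate and conjugates the action of
$L$. Thus $\frakA$ and $\frakB$ commute with the functors $T_c$.

\subsection{The counit}
The following computation is the core of the proof.

\begin{lemma}\label{lem:counit}
For $F\in\Sh^\bG(Y)$ and $z=(x,t)\in Y$, there is an exact triangle
\begin{equation}
\RGc\bigl(\{x\}\times(-\infty,t),F\bigr)\longrightarrow(\frakB\frakA F)_z
\xrightarrow{\ \varepsilon\ }F_z\xrightarrow{+1}.
\end{equation}
\end{lemma}

\begin{proof}
First let $F$ be a single injective equivariant sheaf. Put
\begin{equation}
S_c=\varinjlim_{U\ni x}\Gamma_{U\times[c,\infty)}(Y,F)\subset(p_*F)_x,\qquad
S=\bigcup_cS_c,\qquad S_{>t}=\bigcup_{c>t}S_c .
\end{equation}
Regard elements of $\Lambda$ as global sections of $P$. By Lemma~\ref{lem:flat} and
\eqref{eq:Psum}, the evaluation $\varphi\otimes\lambda\mapsto\varphi(\lambda)$
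identifies $A(F)_x\otimes_LT^c\Lambda_0=A(F)_xe_c$ with $S_c$, compatibly with the
inclusions as $c$ varies. Taking unions, we find that
\begin{equation}\label{eq:inj}
A(F)_x\otimes_LT^t\frakm\longrightarrow A(F)_x\otimes_L\Lambda
\quad\text{is the inclusion}\quad S_{>t}\subset S .
\end{equation}
Thus $BA(F)_z=S/S_{>t}$, and the counit sends a section to its germ at $z$.

Let $D$ be the closed ray $\{x\}\times(-\infty,t]$. Restriction gives a map
$S\to\Gc(D,F)$, which is onto because $F$ is c-soft. Its kernel contains $S_{>t}$.
Conversely, suppose that an element of $S_c$ with $c\leq t$ vanishes on $D$. Its support
misses the compact set $\{x\}\times[c,t]$, so it misses some box $U\times[c,t+\delta)$
with $x\in U$ and $\delta>0$. The element therefore lies in $S_{t+\delta}$. Hence
$BA(F)_z=\Gc(D,F)$, and c-softness gives an exact sequence, natural in $F$:
\begin{equation}\label{eq:ses}
0\longrightarrow\Gc(D\setminus\{z\},F)\longrightarrow BA(F)_z
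\longrightarrow F_z\longrightarrow0 .
\end{equation}

Now represent a general $F$ by a K-injective complex with injective terms, so that
$\frakA F=A(F)$. Since $T^t\frakm\to\Lambda$ is a flat resolution of $P_t$, the stalk
$(\frakB\frakA F)_z$ is the cone of the map \eqref{eq:inj}. That map is injective in
each degree, so its cone is quasi-isomorphic to its cokernel $BA(F)_z$. Applying
\eqref{eq:ses} in each degree gives the triangle.
\end{proof}

\begin{corollary}\label{cor:iso}
The counit $\varepsilon_F$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item $F=\frakB M$ for some $M\in\Sh(X,L)$.
\item $F=\Ind\bK_Z$, where $Z\subset Y$ is locally closed and meets each line
$\{x\}\times\bR$ either in an interval $[a,b)$ or not at all.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases, the restriction of $F$ to $\{x\}\times\bR$ is represented by a complex
whose terms are direct sums of sheaves $\bK_{[a,b)}$ with $-\infty<a<b\leq\infty$. This
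is clear in (2). In (1) the restriction is $M_x\Lotimes_LP$, and we resolve $M_x$ by
free modules and use \eqref{eq:Psum}. The set $[a,b)\cap(-\infty,t)$ is half-open or
empty, so its compactly supported cohomology vanishes. Hence the first term in
Lemma~\ref{lem:counit} is zero at every point.
\end{proof}

\subsection{Microsupport}
\begin{proposition}\label{prop:kernel}
For $F\in\Sh^\bG(Y)$, we have $\frakA F=0$ if and only if
$\MS(F)\subset\{\tau\leq0\}$.
\end{proposition}

\begin{proof}
Suppose that $\frakA F=0$, and let $\phi$ and $z=(x_0,t_0)$ be as in \eqref{eq:ss}. By
the implicit function theorem, $\{\phi\geq0\}=\{t\geq f(x)\}$ near $z$, with $f$
continuous and $f(x_0)=t_0$. The small boxes $W=U\times(t_0-\delta,t_0+\delta)$ with
$x_0\in U$ and $|f-t_0|<\delta$ on $U$ form a neighbourhood basis of $z$. For such a
box, put $Z=W\cap\{t\geq f(x)\}$ and $E=\Ind\bK_Z$. Corollary~\ref{cor:iso}(2) gives
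$E\cong\frakB\frakA E$, so
\begin{equation}
\RG_Z(W,F)=\RHom^\bG(E,F)\cong\RHom(\frakA E,\frakA F)=0 .
\end{equation}
Shrinking the box gives \eqref{eq:ss}.

Conversely, assume \eqref{eq:ss}. Fix $c\in\bR$ and a compactly supported $C^1$
function $h\geq0$ on $X$, and put
\begin{equation}
U=\{h>0\},\qquad \phi_s(x,t)=t-c-\max(s,0)\,h(x),\qquad W_s=\{\phi_s<0\}.
\end{equation}
We apply Lemma~\ref{lem:deform}. Condition (a) is clear, and (b) holds because $h$ has
compact support. For (c), let $z\in Z_r$ and $s\geq r$. Then
$\phi_s(z)\leq\phi_r(z)=0$. If $\phi_s(z)<0$, then $z\in W_s$ and the stalk in (c)
vanishes trivially. If $\phi_s(z)=0$, it vanishes by \eqref{eq:ss}, as
$\partial_t\phi_s=1$.

The complement of $W_0$ in $\bigcup_sW_s$ is $U\times[c,\infty)$. The lemma therefore
gives $\RG_{U\times[c,\infty)}(Y,F)=0$ for all $c$, and \eqref{eq:sections} gives
$\RG(U,\frakA F)=0$. These sets $U$ form a basis of $X$, so $\frakA F=0$.
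\end{proof}

\subsection{The almost equivalence}
By Proposition~\ref{prop:kernel}, the functor $\frakA$ factors through
$\mu^\bG(T^*X)$. The unit, the counit and the triangle identities pass to the quotient.
We obtain an adjunction
\begin{equation}\label{eq:adj}
\frakB\colon\Sh(X,L)\rightleftarrows\mu^\bG(T^*X)\colon\frakA .
\end{equation}
In particular $\RG(U,\frakA F)=\RHom_{\mu^\bG(T^*X)}(P_U,F)$, so $\frakA$ is the Morita
functor of \cite[\S5.3, \S6.2]{Kuw}.

\begin{theorem}\label{thm:main}
Let $X$ be a manifold and $\bG\subset\bR$ a subgroup.
\begin{enumerate}
\item The functor $\frakA\colon\mu^\bG(T^*X)\to\Sh(X,L_0^\bG)$ is fully faithful.
\item Every object $\frakA F$ is derived complete and graded.
\item If $M$ is derived complete and graded, then $\eta_M\colon M\to\frakA\frakB M$ is
an almost isomorphism.
\end{enumerate}
Thus $\frakA$ is an almost equivalence onto the derived complete graded objects.
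\end{theorem}

\begin{proof}
\emph{Step 1: Full faithfulness.}
We work in $\Sh^\bG(Y)$. Since $\varepsilon_{\frakB M}\circ\frakB\eta_M=\id$,
Corollary~\ref{cor:iso}(1) shows that $\frakB\eta_M$ is invertible for every $M$.
Applying $\frakB$ to the identity $\frakA\varepsilon_F\circ\eta_{\frakA F}=\id$ then
shows that $\frakB\frakA\varepsilon_F$ is invertible. So $N=\Cone(\varepsilon_F)$
satisfies $\frakB\frakA N=0$. As $\frakA N$ is a retract of $\frakA\frakB\frakA N$, we
get $\frakA N=0$. By Proposition~\ref{prop:kernel}, the object $N$ is zero in
$\mu^\bG(T^*X)$. The counit of \eqref{eq:adj} is therefore invertible, which
proves~(1).

\medskip\noindent
\emph{Step 2: Completeness.}
The product in \eqref{eq:sections} shows that $\frakA F$ is graded. Every element of
$P_t=\Lambda/T^t\frakm$ is killed by a power of $T$, so the colimit of
$P_U\xrightarrow{T}P_U\xrightarrow{T}\cdots$ is zero. The functor $\RHom^\bG(-,F)$ takes
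this colimit to the homotopy limit of $\RG(U,\frakA F)$ along $T$. This proves (2).

\medskip\noindent
\emph{Step 3: The image.}
Let $C=\Cone(\eta_M)$. It is derived complete and graded by Step~2, and $\frakB C=0$ in
$\Sh^\bG(Y)$ by Step~1. Restricting $\frakB C$ to $X\times\{t\}$, we see that
\begin{equation}\label{eq:constant}
C\otimes_LT^t\frakm\longrightarrow C\otimes_L\Lambda
\quad\text{is an isomorphism for every }t .
\end{equation}
Fix $U$ and $i$. Put $V=H^i(U,C)$, and put $V(J)=H^i(U,C\otimes_LJ)$ for a flat left
$L$-module $J$. By Lemma~\ref{lem:flat}, we have $V(T^c\Lambda_0)=Ve_c$, with
transition maps given by powers of $T$. Apply $V(-)$ to the chain
\begin{equation}
\cdots\subset T^{t+2}\Lambda_0\subset T^{t+1}\frakm\subset T^{t+1}\Lambda_0
\subset T^t\frakm\subset T^t\Lambda_0 .
\end{equation}
The maps between the terms $V(T^{t+n}\frakm)$ are isomorphisms by \eqref{eq:constant}.
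Computing the limit of the tower along its two cofinal subsequences gives
\begin{equation}
V(T^t\frakm)\cong\varprojlim_nV(T^{t+n}\frakm)\cong\varprojlim_nVe_{t+n}
\subset\varprojlim\bigl(\cdots\xrightarrow{T}V\xrightarrow{T}V\bigr)=0,
\end{equation}
where the last equality is \eqref{eq:milnor}.

For $a>0$, the map $T^a\colon Ve_{t+a}\to Ve_t$ factors through $V(T^t\frakm)=0$. Hence
$VT^ae_t=Ve_{t+a}T^a=0$ for all $t$. Since $C$ is graded, $VT^a=0$. The cohomology
sheaves of $C$ are the sheafifications of $U\mapsto H^i(U,C)$, so $C$ is almost zero.
This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $\bG=\bR$ in Theorem~\ref{thm:main}; then every object is graded. It remains to
note that an object almost isomorphic to a derived complete one is itself derived
complete, by Lemma~\ref{lem:almost}.
\end{proof}

\begin{remark}
For $\bG=\bR$, the $\Lambda_0$-linear structure on the Tamarkin category used in
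\cite{Kuw} comes from the action on the convolution unit $P$. Convolution commutes with
$M\Lotimes_{\Lambda_0}(-)$ by the projection formula, so on $\frakB M$ this action is
the one induced from $M$. Thus $\frakB$ and its right adjoint $\frakA$ are
$\Lambda_0$-linear. For every $\bG$, the maps of Hom complexes that \cite[\S4.3]{Kuw}
requires to be almost isomorphisms are isomorphisms by Theorem~\ref{thm:main}(1).
\end{remark}

\section{Complements}
This section is not needed for the proof above.

\subsection{An equivalence with almost modules}
For a point and $\bG=\bR$, the following is the form of the theorem given in \cite{KZ}.

\begin{corollary}
The functor $\frakA$ induces an equivalence between $\mu^\bG(T^*X)$ and the quotient of
the category of derived complete graded objects of $\Sh(X,L)$ by its almost zero
objects.
\end{corollary}

\begin{proof}
Let $C$ be almost zero. By Lemma~\ref{lem:flat}, both $C\otimes_LT^t\frakm$ and
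$C\otimes_L\Lambda$ are filtered colimits along maps $T^a$ with $a>0$, so both vanish.
Hence $\frakB C=0$, and \eqref{eq:adj} passes to the stated quotient. There its unit
and counit are invertible by Theorem~\ref{thm:main}.
\end{proof}

\subsection{The grading}
For a proper subgroup, derived completeness alone does not describe the image.

\begin{example}\label{ex:grading}
Let $X$ be a point and $\bG\neq\bR$. The group $\bR/\bG$ is nonzero and divisible,
hence infinite. Let $I\subset L$ consist of those $\ell$ for which there is a finite set
$\Sigma\subset\bR/\bG$ such that, for all $c\in\bR$, every exponent smaller than $c+1$
in $\ell(T^c)$ has its class in $\Sigma$. Since elements of $L$ do not lower exponents,
$I$ is a right ideal. It contains $LT$ and every $Le_c$, but it does not contain
$T^{1/2}$.

The module $N=L/I$ is killed by $T$, so it is derived complete. It is not almost zero.
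Also $Ne_c=0$ for all $c$, so $\frakB N=0$ by Lemma~\ref{lem:flat}. Suppose that $N$
were almost isomorphic to some $\frakA F$. Since $\frakB$ kills almost zero objects, we
would get $F\cong\frakB\frakA F\cong\frakB N=0$ in $\mu^\bG(T^*X)$. Then $N$ would be
almost zero, a contradiction.
\end{example}

\end{document}
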